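\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\hE}{\widehat{\mathbf{E}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\newtheorem{ass}{Assumption}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}

\title{Minimax template estimation in a shifted curves model\\ when the law of the shifts is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

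\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a periodic template from $n$ noisy, randomly shifted copies when the law of the shifts is unknown. Suppose that the Fourier coefficients of the template and of this law decay like $k^{-s-1/2}$ and $k^{-\beta}$, with gaps of bounded length allowed. We prove that the minimax quadratic risk is of order $n^{-2s/(2s+2\nu+1)}$, where
$$\nu=\min(\beta,s+1/2)+\min\{(s-1/2)_+,1/2\}.$$
The bounds match up to constants, except for logarithmic factors at $s=1/2$ and $s=1$. The case $\beta=\infty$ requires no assumption on the shifts. The rate is attained in polynomial time by a multiscale synchronization of empirical moments, which can be made adaptive to $s$ and $\beta$. We also find the minimax rate when the law is known. This determines exactly when knowing the law improves the exponent, and shows that deconvolution is suboptimal for these templates whenever $\beta>s+1/2$.
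\end{abstract}

\section{Introduction}

\subsection{Model and objectives}

We observe $n$ curves
\begin{equation}\label{model}
dY_j(x)=f(x-\tau_j)\,dx+\epsilon\,dW_j(x),\qquad x\in[0,1],\quad j=1,\dots,n,
\end{equation}
and we wish to recover the real, $1$-periodic template $f$. The $W_j$ are independent Brownian motions. The shifts $\tau_j$ are independent of them and i.i.d., with law $g$ on $\RR/\ZZ$. The noise level $\epsilon>0$ is known and stays fixed as $n$ grows, so the curves cannot be aligned consistently.

The average of the curves estimates $f\star g$. If $g$ is known and its Fourier coefficients decay like $k^{-\beta}$, deconvolution estimates a template of smoothness $s$ at the rate $\psi_n(\beta)$, where
$$\psi_n(\nu)=n^{-\frac{2s}{2s+2\nu+1}}.$$
This is due to Bigot and Gadat \cite{BG}. Bigot, Gadat and Marteau \cite{BGM} proved nonasymptotic oracle inequalities for this method. They presented their work as a first step towards estimating $f$ without knowing $g$, a problem that they left open.

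We solve this problem for ordinary smooth templates. These satisfy the same kind of two-sided decay condition that \cite{BGM} imposes on $g$, weakened so that Fourier coefficients may vanish. Throughout the paper,
$$a=s+\tfrac12,\qquad \kappa=\min\{(2s-1)_+,1\}.$$
Up to logarithms at $s=1/2$ and $s=1$, we show that the minimax rate is $\psi_n(\nu)$ when $g$ is unknown and $\psi_n(\nu_0)$ when $g$ is known, with
\begin{equation}\label{nu}
\nu=\min(\beta,a)+\frac\kappa2,\qquad
\nu_0=\min\Big\{\beta,\ \frac{a+\kappa\beta}{1+\kappa},\ a+\frac\kappa2\Big\}.
\end{equation}
These formulas have three consequences.
\begin{itemize}
\item A polynomial rate is possible with no assumption at all on the shifts. The best such rate is $n^{-s/(2s+1)}$ for $s<1/2$, $n^{-2s/(6s+1)}$ for $1/2<s<1$, and $n^{-2s/(4s+3)}$ for $s>1$.
\item Knowing $g$ improves the exponent if and only if $s>1/2$ and $\beta<s+1+\kappa/2$. The gain is never more than half a degree of ill-posedness.
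\item Deconvolution is suboptimal when $\beta>a$. When $\beta>a+\kappa/2$, it is beaten by an estimator that does not use $g$.
\end{itemize}

\subsection{Fourier analysis and a synchronization formulation}\label{sec:heur}

Let $\theta_k=\int_0^1f(x)e^{-2\pi\ii kx}dx$ and $\gamma_k=\EE e^{-2\pi\ii k\tau_1}$. The Fourier coefficients of the data are
\begin{equation}\label{seq}
c_{j,k}=\theta_ke^{-2\pi\ii k\tau_j}+\epsilon z_{j,k},\qquad c_{j,-k}=\bar c_{j,k},\qquad k\ge1,
\end{equation}
where the $z_{j,k}$ are independent standard complex Gaussian variables. The coefficient $\theta_0$ is unaffected by the shifts and can be estimated with risk $\epsilon^2/n$, so we take $\theta_0=0$. A translation of $f$ can be absorbed into $g$. As in \cite{BoG}, we remove this ambiguity by requiring $\theta_1>0$.

Here is the heuristic behind (\ref{nu}). Once the contribution of the noise is removed, the second and third moments of (\ref{seq}) are
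$$\theta_p\,\theta_{k-p}\,\gamma_k\qquad\text{and}\qquad\theta_p\,\theta_{k-p}\,\bar\theta_k .$$
If the low frequencies of $f$ are known, we can divide by $\theta_{k-p}$ for $p$ near $k$. We then see a band around the diagonal of a rank one matrix, either $(\theta_p\gamma_k)$ or $(\theta_p\bar\theta_k)$, whose entry $(p,k)$ has variance about $|p-k|^{2a}/n$. Near frequency $K$, the larger of the two matrices has entries of size $K^{-a-b}$, where $b=\min(a,\beta)$.

Recovering $\theta$ from this band is a synchronization problem on the frequency axis. Errors accumulate like resistances in an electrical network on $\ZZ$ with conductances $|p-k|^{-2a}$, and the resistance over a distance $K$ is about $K^\kappa$. The relative squared error at frequency $K$ should therefore be $K^{2a+2b+\kappa}/n$, which leads to $\nu$.

Three difficulties separate this heuristic from a proof. For $s<1$, most of the entries that must be used are dominated by noise, so they cannot be linearized one at a time. The divisors $\theta_{k-p}$ are themselves estimated, and their errors add up coherently. Finally, some divisors may be zero.

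\subsection{Previous work in template estimation and multi-reference alignment}

Methods that first estimate the shifts \cite{KG,GLM,BGe} are analysed in regimes where the noise in each curve tends to zero. Inverse problems with an unknown operator \cite{CH,HR} assume a separate observation of the operator, which is not available here. For fixed $\epsilon$ and known $g$, the rate $\psi_n(\beta)$ is shown in \cite{BG} to be minimax over Besov balls when $s>2\beta+1$. For unknown $g$, Bontemps and Gadat \cite{BoG} obtained logarithmic upper and lower bounds over Sobolev classes. Their preprint asks whether a polynomial rate is possible for a shift-invariant loss.

Model (\ref{model}) is also known as multi-reference alignment. In fixed dimension and large noise, its difficulty is governed by the number of moments needed to identify $f$ \cite{BNR,PWBRS,ABL}. Dou, Fan and Zhou \cite{DFZ} found minimax rates for uniform shifts and bandlimited templates with $|\theta_k|\asymp k^{-a}$, provided that $a<1/2$ and that $n$ is large compared with the bandwidth. Square integrable templates of infinite bandwidth correspond to the range $a>1/2$, which is the subject of this paper.

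In that range, the closest results are those of Al-Ghattas, Little, Sanz-Alonso and Sweeney \cite{ALSS} and of Little, Sanz-Alonso, Sweeney and Yang \cite{LSSY}. They prove polynomial upper bounds, without matching lower bounds, in related models with compactly supported templates and correlated noise. With a bispectrum error of order $n^{-1/2}$, the one-dimensional bound of \cite{LSSY} on the squared error reads $n^{-2s/(4s+4)}$. Our rate for arbitrary shifts is $n^{-2s/(4s+2+\kappa)}$; since the models differ, this comparison is only indicative.

Several ingredients are borrowed. Recovering $\theta$ through successive ratios of moments is called frequency marching \cite{BBMZS,DBS}, and spectral methods for the second moment appear in \cite{ABL,DBS}. Merging blocks scale by scale, and the link between synchronization and the Laplacian of a graph, come from synchronization on grids \cite{AMMSS}. Our lower bound combines the moment comparison of \cite{BNR}, Assouad's lemma as in \cite{BG,DFZ}, and a slowly varying rotation of the phases in the spirit of Mermin and Wagner \cite{MW}.

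\subsection{Organization of the paper}

Section \ref{sec:estim} constructs the estimator and gives a nonasymptotic risk bound. Section \ref{sec:minimax} states the minimax rates and the adaptation result. Section \ref{sec:ex} gives examples. The proofs are in Section \ref{sec:proofs}, and three technical lemmas are in the Appendix.

\section{Estimation of the common shape}\label{sec:estim}

Intervals of frequencies are sets of integers, and $y_I$ is the restriction of a sequence $y$ to $I$. We write $\|\cdot\|$ for the norms of $\ell^2$ and $L^2([0,1])$.

\subsection{Smoothness assumptions for $f$ and $g$}

Fix $A\ge1$ and a power of two $D\ge1$. A sequence $(y_k)_{k\ge1}$ is \emph{$\alpha$-regular} if
\begin{equation}\label{reg}
|y_k|\le Ak^{-\alpha}\qquad\text{and}\qquad\max_{k\le l<k+D}|y_l|\ge A^{-1}k^{-\alpha}
\end{equation}
for all $k\ge1$. It is \emph{$\alpha$-regular up to $M$} if (\ref{reg}) holds for $k\le M$. The intervals $((i-1)D,iD]$, $i\ge1$, are called \emph{cells}.

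\begin{ass}
The template belongs to the class $\cF_s$, $s>0$, defined by three conditions: $\theta_0=0$, $\theta_1\ge1/A$, and $(\theta_k)$ is $a$-regular.
\end{ass}

\begin{ass}
The law $g$ belongs to $\cG_\beta$, where $1/2<\beta\le\infty$. For finite $\beta$, this means that $(\gamma_k)$ is $\beta$-regular. The class $\cG_\infty$ consists of all laws on $\RR/\ZZ$.
\end{ass}

For $D=1$, (\ref{reg}) is the condition placed on $g$ in \cite{BGM}, and on the frequencies below the bandwidth in \cite{DFZ}. Templates in $\cF_s$ satisfy $\sum_{k>K}|\theta_k|^2\asymp K^{-2s}$, so $s$ is their smoothness in the usual sense. The reason for excluding long gaps is an obstruction of the type found in \cite{BNR}: under uniform shifts, the moments of order at most $K$ of $\cos(2\pi x)+K^{-s}\cos(2\pi Kx+\phi)$ do not depend on $\phi$. Corollary \ref{cor:typ} shows that our exponents also hold for a template drawn at random under the upper bound in (\ref{reg}) alone.

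\subsection{Unbiased estimation of moments}

Let $P$ be a complex polynomial in the variables $(x_k)_{k\ne0}$, and let $\|P\|$ be the $\ell^2$ norm of its coefficients. Put $\theta^\tau=(\theta_ke^{-2\pi\ii k\tau})_{k\ne0}$ and
$$\bE P=\int P(\theta^\tau)\,g(d\tau),\qquad
P^\sharp=\exp\Big(-\epsilon^2\sum_{k\ge1}\frac{\partial^2}{\partial x_k\,\partial x_{-k}}\Big)P .$$
Thus $\bE[x_{k_1}\cdots x_{k_m}]=\theta_{k_1}\cdots\theta_{k_m}\gamma_{k_1+\dots+k_m}$. For a group of $N$ curves, let $\hE P$ be the average of $P^\sharp(c_j)$ over the group. The map $P\mapsto\hE P$ is linear.

\begin{lemma}\label{lem:mom}
If $\|f\|\le A_0$ and $\deg P\le d$, then $\hE P$ is unbiased for $\bE P$ and
$$\EE|\hE P-\bE P|^2\le C(d,\epsilon,A_0)\,\|P\|^2/N .$$
\end{lemma}

\subsection{A multiscale estimator}

The estimator depends on $s$, $A$, $D$, on a constant $A_0$ such that $\theta_1\ge1/A_0$ and $\|f\|\le A_0$, and on an exponent $b\in[1/2,a]$. It also uses two powers of two: a cut-off $M\ge D$ and a constant $B\ge2$.

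\subsubsection{The first frequencies}

With a first group of $\lfloor n/4\rfloor$ curves, project $\hE[x_1x_{-1}]$ onto $[A_0^{-2},A_0^2]$ and call its square root $\hat\theta_1$. Set
\begin{equation}\label{Hsmall}
H_{\pm l}=(x_{\pm1}/\hat\theta_1)^l,\qquad 0\le l\le2D .
\end{equation}
With a second group of the same size, set $\hat\theta_k=\hE[x_kH_{-k}]$ for $2\le k\le2D$.

\subsubsection{The synchronization step}\label{sec:sync}

This step takes as input a length $\ell=2^JD$, pilot estimates $\hat\theta_1,\dots,\hat\theta_{2\ell}$, a group of $N$ new curves, and consecutive \emph{blocks}
$$Q_i=(i\ell,(i+1)\ell],\qquad 1\le i_0\le i\le i_1 .$$
It estimates $\theta$ on the union of these blocks, up to one complex factor.

\medskip\noindent\emph{Demodulation.} For $2D<l\le2\ell$, let $l^*$ maximize $|\hat\theta_{l^*}|$ over the cell that contains $l$. Put
$$H_l=\frac{x_{l^*}}{\hat\theta_{l^*}}\,H_{l-l^*}\quad\text{if }|\hat\theta_{l^*}|\ge\frac{l^{-a}}{2A},\qquad H_l=0\quad\text{otherwise}.$$
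Obtain $H_{-l}$ from $H_l$ by conjugating its coefficient and replacing each $x_k$ by $x_{-k}$. For $|l|\le2\ell$ we then have
$$H_l(\theta^\tau)=\eta_l\,e^{-2\pi\ii l\tau},\qquad \eta_0=1,\quad \eta_{-l}=\bar\eta_l,$$
and $\eta_l=1$ if the pilot is exact. Define
\begin{align*}
P_{p,k}&=x_pH_{k-p}, & V_k&=\bar\gamma_k &&\text{if }b<a,\\
P_{p,k}&=x_pH_{k-p}\,x_{-k}, & V_k&=\theta_k &&\text{if }b=a .
\end{align*}
In both cases $\bE P_{p,k}=\eta_{k-p}\theta_p\bar V_k$. The sequence $V$ is used only in the analysis. From the $N$ curves, form disjoint groups of sizes
$$N_j=\Big\lfloor\frac{N}{8\min(j+1,J+1-j)^2}\Big\rfloor\quad(0\le j\le J),\qquad N_{J+1}=\lfloor N/2\rfloor .$$
Let $X^{(j)}$ be the matrix with entries $\hE P_{p,k}$, $|p-k|<2\ell$, computed from group $j$.

\medskip\noindent\emph{Merging.} Halve each block repeatedly, down to its cells. We attach unit vectors $u_I,v_I\in\CC^I$ to each resulting interval $I$, starting with the shortest ones. If $I$ is a cell, let $\cU_I=\cV_I=\CC^I$. If $I$ has halves $I'$ and $I''$, let
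$$\cU_I=\mathrm{span}(u_{I'},u_{I''}),\qquad\cV_I=\mathrm{span}(v_{I'},v_{I''}).$$
When $|I|=2^jD$, choose $(u_I,v_I)$ to maximize $|u^*X^{(j)}v|$ over unit vectors $u\in\cU_I$ and $v\in\cV_I$. This is a singular value decomposition of size $D$ or $2$. Write $u_i=u_{Q_i}$ and $v_i=v_{Q_i}$.

\medskip\noindent\emph{Chaining.} Let $\hat r_i$ be the projection of
\begin{equation}\label{chain}
\prod_{t=i_0}^{i-1}\frac{u_{t+1}^*X^{(J+1)}v_t}{u_t^*X^{(J+1)}v_t}
\end{equation}
onto the disc with centre $0$ and radius $\bar r_i=2^{a+1}\sqrt D\,A^2(i_0/i)^a$. The product is set to $0$ if a denominator vanishes. The output is the vector $w=\sum_i\hat r_iu_i$.

\subsubsection{Recursion over the frequencies}

For $K=2D,4D,\dots,M$ in turn, we extend $\hat\theta$ from $[1,K]$ to $[1,2K]$. Let $t_K=\log_2(2M/K)$. Run the synchronization step on the blocks that cover $(\ell,2K]$, with $N=\lfloor n/(4t_K^2)\rfloor$ new curves and
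$$\ell=D\quad\text{if }s\ge1,\qquad\ell=\max(D,K/B)\quad\text{if }s<1 .$$
Here $i_0=1$, and $\hat\theta$ is already defined on $Q_1=(\ell,2\ell]$. This fixes the missing factor, and we set
$$\hat\theta_k=(u_1^*\hat\theta_{Q_1})\,w_k,\qquad K<k\le2K .$$
Finally, let $\hat f_M$ be the projection of $2\,\mathrm{Re}\sum_{k=1}^{2M}\hat\theta_ke^{2\pi\ii kx}$ onto the ball of radius $A_0$ in $L^2$. At most $n$ curves are used, and the cost is $O(nM^2)$ operations for fixed $D$.

\subsection{A nonasymptotic risk bound}

Let $\Lambda=\min\{\log n,\ 1+|2s-1|^{-1}\}$. This is bounded in $n$ unless $s=1/2$.

\begin{theo}\label{th:upper}
Let $s$ lie in a compact interval $S\subset(0,\infty)$, and let $D\le M\le n$. Assume that $\theta_1\ge1/A_0$, that $\|f\|\le A_0$, and that $(\theta_k)$ is $a$-regular up to $2M$. If $b<a$, assume also that $(\gamma_k)$ is $b$-regular up to $2M$. For a suitable $B=B(\epsilon,A_0,A,D,S)$ and all $n$ larger than an absolute constant,
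$$\EE\|\hat f_M-f\|^2\le\sum_{|k|>2M}|\theta_k|^2+CA^c\,\Lambda^4\,\frac{M^{2b+\kappa+1}}{n}.$$
The constant $C$ depends only on $(\epsilon,A_0,D,S)$, and $c$ depends only on $S$.
\end{theo}

The corresponding variance term in \cite{BGM} is of order $M^{2\beta+1}/n$. Our estimator pays a factor $M^\kappa$ and does not use $g$, and it is always free to take $b=a$. In that case every polynomial that it estimates is invariant under shifts, so the bound also holds for arbitrary deterministic shifts.

\section{Minimax rates of convergence}\label{sec:minimax}

Let $d(f,f')=\inf_t\|f-f'(\cdot-t)\|$. For $f_0\in\cF_s$, let $[f_0]$ be the set of templates in $\cF_s$ that have the same moduli $|\theta_k|$ as $f_0$. In the lower bounds for unknown $g$, we suppose that $A$ exceeds a constant depending only on $\beta$. Recall $\nu$ and $\nu_0$ from (\ref{nu}). Our main result is the following.

\begin{theo}[Unknown law]\label{th:blind}
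Let $s>0$ with $s\notin\{1/2,1\}$, and let $1/2<\beta\le\infty$. As $n\to\infty$,
$$\inf_{\hat f}\ \sup_{f\in\cF_s,\ g\in\cG_\beta}\EE\|\hat f-f\|^2\asymp\psi_n(\nu).$$
For $s=1/2$ the same holds with the upper bound multiplied by $\log^4n$. For $s=1$ it holds with the lower bound divided by $\log n$.

The lower bound remains true for the loss $d^2$, and with $\cF_s$ replaced by $[f_0]$ for any $f_0\in\cF_s$. For $\beta=\infty$, it holds even if $g$ is known to be uniform.
\end{theo}

The rate is therefore not caused by a few exceptional templates. It cannot be improved for any power spectrum in the class, even if this spectrum is given.

\begin{theo}[Known law]\label{th:known}
Let $s>0$ and $1/2<\beta<\infty$. For every $g\in\cG_\beta$, with estimators allowed to depend on $g$,
$$\inf_{\hat f}\ \sup_{f\in\cF_s}\EE\|\hat f-f\|^2\asymp\psi_n(\nu_0),$$
with the same logarithmic factors as above when $s\in\{1/2,1\}$.
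\end{theo}

\begin{theo}[Adaptation]\label{th:adapt}
Let $S\subset(0,\infty)$ be a compact interval. There is an estimator $\hat f$, depending only on $(\epsilon,A,D,S)$ and computable in $O(n^2)$ operations, such that for $n$ large
$$\sup_{f\in\cF_s,\ g\in\cG_\beta}\EE\|\hat f-f\|^2\le C\Lambda^4\psi_n(\nu)$$
simultaneously for all $s\in S$ and $1/2<\beta<\infty$.
\end{theo}

Now let $\Pi_s$ be the law of the template with $\theta_0=0$, $\theta_1=1$, and independent coefficients $\theta_k$, $k\ge2$, uniform on the discs $\{|z|\le k^{-a}\}$. No lower bound is imposed on these coefficients.

\begin{coro}[Typical templates]\label{cor:typ}
For all $s>0$ and $1/2<\beta\le\infty$,
$$\inf_{\hat f}\ \sup_{g\in\cG_\beta}\int\EE\|\hat f-f\|^2\,\Pi_s(df)=n^{-\frac{2s}{2s+2\nu+1}+o(1)} .$$
\end{coro}

We have not determined the exact powers of $\log n$ at $s=1/2$ and $s=1$, nor the dependence of the constants on $\epsilon$.

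\section{Examples}\label{sec:ex}

Let $f$ be piecewise $C^{r+2}$ on the circle, with continuous derivatives of all orders below $r$. Suppose that $f^{(r)}$ has nonzero jumps $J_1,\dots,J_m$ at $m\ge1$ distinct points $t_1,\dots,t_m$. Integration by parts gives
$$\theta_k=(2\pi\ii k)^{-r-1}\Big(\sum_{j=1}^mJ_je^{-2\pi\ii kt_j}+O(1/k)\Big).$$
The Vandermonde matrix $(e^{-2\pi\ii lt_j})_{0\le l<m,\,j\le m}$ is invertible. Hence the largest modulus of the sum over $m$ consecutive values of $k$ is bounded below, and $(\theta_k)$ is $(r+1)$-regular for $A$ and $D$ large enough. If $\theta_1\neq0$, then $f$ belongs to $\cF_{r+1/2}$ after centring and translation. The same argument shows that the uniform law on a proper arc belongs to $\cG_1$, although its Fourier coefficients may vanish.

The table lists the rates over $\cF_s$ in some standard cases. Logarithms are omitted in the first row.

\begin{center}
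\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llccc}
\hline
Class containing & Shifts & Deconvolution & $g$ known & $g$ unknown\\
\hline
jumps, $s=1/2$ & Laplace, $\beta=2$ & $n^{-1/6}$ & $n^{-1/4}$ & $n^{-1/4}$\\
kinks, $s=3/2$ & exponential, $\beta=1$ & $n^{-1/2}$ & $n^{-1/2}$ & $n^{-3/7}$\\
kinks, $s=3/2$ & Laplace, $\beta=2$ & $n^{-3/8}$ & $n^{-3/8}$ & $n^{-1/3}$\\
kinks, $s=3/2$ & Gamma, $\beta=5/2$ & $n^{-1/3}$ & $n^{-6/17}$ & $n^{-1/3}$\\
kinks, $s=3/2$ & uniform on $\RR/\ZZ$ & undefined & $n^{-1/3}$ & $n^{-1/3}$\\
\hline
\end{tabular}
\end{center}

\section{Proofs}\label{sec:proofs}

We write $X\lesssim Y$ for $X\le CA^cY$, with $C$ and $c$ as in Theorem \ref{th:upper}. In the lower bounds and in the proof of Theorem \ref{th:known}, $C$ may also depend on $\beta$. The polynomial dependence on $A$ is needed only for Corollary \ref{cor:typ}. For $f\in\cF_s$ we take $A_0^2=2A^2\sum_{k\ge1}k^{-2a}$. For a random variable $Z$, we put $\|Z\|_\PP=(\EE|Z|^2)^{1/2}$.

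\medskip\noindent\textbf{Proof of Lemma \ref{lem:mom}.}
Write $P=\sum_{m\le d}T_m(x,\dots,x)$ with symmetric tensors $T_m$. A monomial corresponds to a tensor of Hilbert--Schmidt norm at most one, and distinct monomials give orthogonal tensors. Hence $\sum_m\|T_m\|^2\le\|P\|^2$.

The change of variables $x_{\pm k}=(y_k\pm\ii y_k')/\sqrt2$ is unitary, so it preserves these norms. In the new variables, and given $\tau_j$, an observation is $y+\epsilon\xi$, where $\|y\|=\|f\|$ and $\xi$ has independent standard real Gaussian coordinates. Moreover $P^\sharp=e^{-\epsilon^2\Delta/2}P$. Taylor's formula gives
$$P^\sharp(y+\epsilon\xi)=\sum_\mu\frac{\epsilon^{|\mu|}}{\mu!}\,\partial^\mu P(y)\,\mathrm{He}_\mu(\xi),$$
where the Hermite polynomials $\mathrm{He}_\mu$ are orthogonal with squared norms $\mu!$. The conditional mean is therefore $P(y)$, and the conditional second moment is $\sum_r\epsilon^{2r}\|\nabla^rP(y)\|^2/r!$. Since
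$$\|\nabla^rP(y)\|\le\sum_{m\ge r}\frac{m!}{(m-r)!}\|T_m\|A_0^{m-r},$$
this moment is at most $C\|P\|^2$. Averaging over $N$ independent curves proves the lemma. \fin

\noindent\textbf{Proof of Theorem \ref{th:upper}.}
We bound the relative error on each dyadic range of frequencies by induction. For $K=D,2D,\dots,M$, put
\begin{equation}\label{eK}
e(K)=K^s\big(\EE\|(\hat\theta-\theta)_{(K,2K]}\|^2\big)^{1/2},\qquad
\delta_K=\frac{\Lambda^2t_KK^q}{\sqrt n},\qquad q=a+b+\frac\kappa2 .
\end{equation}
Note that $q\ge1+s$. Lemma \ref{lem:mom} gives $\|\hat\theta_1-\theta_1\|_\PP\lesssim n^{-1/2}$. Since $\bE[x_kH_{-k}]=\theta_k(\theta_1/\hat\theta_1)^k$, it also gives $\|\hat\theta_k-\theta_k\|_\PP\lesssim n^{-1/2}$ for $k\le2D$. In particular $e(D)\lesssim n^{-1/2}$.

Consider stage $K\ge2D$. It uses $m\le2K/\ell$ blocks, and $N\ge16(J+1)^2$ when $n$ exceeds an absolute constant. Let $\Theta=u_1^*\theta$. For each of the $K/\ell$ blocks $Q_i\subset(K,2K]$,
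$$\|(\hat\theta-\theta)_{Q_i}\|\le\bar r_i\,\|(\hat\theta-\theta)_{Q_1}\|+\|\Theta\hat r_iu_i-\theta_{Q_i}\|,\qquad\bar r_i\lesssim(\ell/K)^a .$$
Square, sum over these blocks, and apply Lemma \ref{lem:sync}. As $\|\theta_{(K,2K]}\|\lesssim K^{-s}$, we obtain
$$e(K)\lesssim e(\ell)+\sqrt{\frac K\ell}\ \frac{\Lambda^2t_KK^{a+b}\ell^{(a-1)_+}}{\sqrt n}
+\frac K\ell\Big(\frac{J+2}{\sqrt n}+\sum_{D\le L\le\ell}e(L)\Big),$$
where $L$ runs over powers of two and the implied constant does not depend on $B$.

If $s\ge1$, then $\ell=D$ and $\kappa=1$. If $s<1$, then $K/\ell\le B$ and $(a-1)_+=\kappa/2$. In both cases the second term is $\lesssim\sqrt B\,\delta_K$. Next, $(K/\ell)(J+2)n^{-1/2}\le2Kn^{-1/2}\le2\delta_K$. If $\ell=D$, the remaining terms are $\lesssim Kn^{-1/2}\le\delta_K$. Otherwise $\ell=K/B$. Hence there is $C_1\lesssim1$, independent of $B$, such that for every $K\ge D$
\begin{equation}\label{rec}
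e(K)\le C_1\sqrt B\,\delta_K+C_1B\sum_{D\le L\le K/B}e(L).
\end{equation}
We have $\delta_{K/2^j}\le(1+j)2^{-(1+s)j}\delta_K$. Let $s_0=\min S$, and let $B\ge2$ be the smallest power of two such that
$$C_1B\sum_{j:\,2^j\ge B}(1+j)2^{-(1+s_0)j}\le\frac12 .$$
The left side is at most $C_1C(s_0)B^{-s_0/2}$, so $B\lesssim1$. Induction on $K$ in (\ref{rec}) now gives
\begin{equation}\label{eKbound}
e(K)\le2C_1\sqrt B\,\delta_K\lesssim\delta_K .
\end{equation}
Finally, $2q-2s=2b+\kappa+1\ge2$, and so
$$\EE\sum_{k=1}^{2M}|\hat\theta_k-\theta_k|^2\lesssim\frac1n+\frac{\Lambda^4}n\sum_Kt_K^2K^{2q-2s}\lesssim\Lambda^4\frac{M^{2b+\kappa+1}}n .$$
The projection onto a ball containing $f$ does not increase the loss. \fin

\noindent\textbf{Proof of the upper bounds in Theorems \ref{th:blind} and \ref{th:known}.}
For Theorem \ref{th:blind}, apply Theorem \ref{th:upper} with $b=\min(a,\beta)$ and $M\asymp n^{1/(2s+2\nu+1)}$. The bias is $\lesssim M^{-2s}$ and $2b+\kappa=2\nu$, which gives the result.

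Now let $g\in\cG_\beta$ be known. Let $K\asymp n^{1/(2s+2\nu_0+1)}$ be a power of two, and split the sample into thirds. The first third provides $\hat\theta_1$ and the monomials (\ref{Hsmall}). With the last third, define for $p$ in a cell $I\subset[1,K]$
$$\check\theta_p=\|\gamma_I\|^{-2}\sum_{k\in I}\bar\gamma_k\,\hE[x_pH_{k-p}].$$
Write $\check\theta=\tilde\theta+\zeta$, where $\tilde\theta$ is the conditional mean given the first two thirds. Then $|\tilde\theta_p-\theta_p|\lesssim|\theta_p|\,|\hat\theta_1-\theta_1|$. Also $\|\gamma_I\|\gtrsim K^{-\beta}$, and each monomial comes from at most $D$ pairs $(p,k)$. By Lemma \ref{lem:mom},
\begin{equation}\label{deconv}
\EE\|(\tilde\theta-\theta)_{[1,K]}\|^2\lesssim1/n,\qquad\EE|y^*\zeta|^2\lesssim K^{2\beta}/n
\end{equation}
for every unit vector $y$ that is independent of the last third.

If $\nu_0=\beta$, then $\check\theta$ has risk $\lesssim K^{2\beta+1}/n+K^{-2s}\asymp\psi_n(\nu_0)$. If $\nu_0=a+\kappa/2$, use Theorem \ref{th:upper} with $b=a$. In the remaining case, $s>1/2$ and $0<2(\beta-a)<1+\kappa$. Choose a power of two $L$ with $L^{1+\kappa}\asymp K^{2\beta-2a}$. Then $L\to\infty$, $L=o(K)$ and $n\asymp K^{4a}L^\kappa$.

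On $[1,2L]$, use the estimator of Section \ref{sec:estim} with $b=a$ and $M=L$, computed from the first third. Its error there is $\lesssim L^{2a+\kappa+1}/n\lesssim K^{-2s}$.

Cut $(2L,K]$ into windows $I=(R,R+L]$. On each window, run the synchronization step with this pilot and the second third of the sample. Take $\ell=L$ if $s<1$, and $\ell=D$ if $s\ge1$. In the notation of Lemma \ref{lem:sync}, and by (\ref{eKbound}),
$$m\sigma^2\lesssim R^{4a}L^\kappa/n,\qquad m^2\varrho^2\lesssim L^{4a+\kappa}/n\le R^{4a}L^\kappa/n .$$
Since $\|\theta_I\|^2\lesssim LR^{-2a}$, the output $w$ satisfies $\EE\,\mathrm{dist}(\theta_I,\CC w)^2\lesssim L^{1+\kappa}K^{2a}/n$. Estimate $\theta_I$ by the orthogonal projection of $\check\theta_I$ onto $\CC w$. By (\ref{deconv}), the total error over the windows is
$$\lesssim\frac1n+\frac KL\cdot\frac{L^{1+\kappa}K^{2a}+K^{2\beta}}n\lesssim\frac{K^{2a+1}L^\kappa}n\asymp K^{-2s}.$$
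The frequencies above $K$ also contribute $\lesssim K^{-2s}\asymp\psi_n(\nu_0)$. \fin

\noindent\textbf{Proof of the lower bounds in Theorems \ref{th:blind} and \ref{th:known}.}
Fix $f_0$, with coefficients $\theta_k$. We use only the following properties: $\|f_0\|\le A_0$, $\theta_1\ge1/A_0$, $|\theta_k|\le Ak^{-a}$ for all $k\ge1$, and $(\theta_k)$ is $a$-regular up to $n$.

\emph{The hypotheses.} Let $4D\le L\le K\le n/2$, with $K$ and $L$ powers of two, and let $0<h\le1$. Cut $(K,2K]$ into $K/L$ windows. For a window $I=(R,R+L]$, let $\phi^I$ be the odd sequence on $\ZZ$ that vanishes outside $I\cup(-I)$ and satisfies
\begin{equation}\label{bump}
\phi^I_k=\frac hL\min(k-R,\ R+L-k),\qquad k\in I .
\end{equation}
For $\omega\in\{0,1\}^{K/L}$, let $f_\omega$ have coefficients $\theta_k\exp(\ii\sum_I\omega_I\phi_k^I)$. Only phases above frequency $K$ are changed. On the middle half of $I$, which is a union of cells, we have $h/4\le\phi^I_k\le h/2$. Hence, with $|\omega-\omega'|$ the Hamming distance,
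\begin{equation}\label{sep}
\|f_\omega-f_{\omega'}\|^2\gtrsim h^2LK^{-2a}\,|\omega-\omega'| .
\end{equation}

The same bound holds for $d^2$. To see this, let $|t|\le1/2$ and $K'=\min\{K,1/(2|t|)\}\ge1$. The two templates agree up to frequency $K$, so
$$\|f_\omega-f_{\omega'}(\cdot-t)\|^2\ge16t^2\sum_{1\le k\le K'}k^2|\theta_k|^2\gtrsim t^2K'^{\,2-2s}\gtrsim K^{-2s}\min(1,K|t|)^2 .$$
The middle step uses the term $k=1$ if $K'<4D$, and (\ref{reg}) on $(K'/2,K']$ otherwise. On the other hand, translation by $t$ moves the part of $f_{\omega'}$ with frequencies $K<|k|\le2K$ by $\lesssim K^{-s}\min(1,K|t|)$. The triangle inequality on these frequencies gives $\|f_\omega-f_{\omega'}\|\lesssim\|f_\omega-f_{\omega'}(\cdot-t)\|$, as claimed.

Let $P_\omega$ be the law of one curve under $f_\omega$ and a shift law $g_\omega$ chosen below. Suppose that
\begin{equation}\label{close}
\chi^2(P_{\omega'},P_\omega)\le1/n
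\end{equation}
whenever $\omega'$ is obtained from $\omega$ by changing one $0$ to $1$. By Pinsker's inequality, the laws of the two samples are then within $2^{-1/2}$ in total variation. Assouad's lemma, in its averaged form (see the proof of Theorem 2.12 in \cite{Tsy}), says that every estimator $\hat\omega$ has average Hamming risk at least $(1-2^{-1/2})K/(2L)$. Take for $\hat\omega$ a minimizer of $d(\hat f,f_\omega)$, so that $d(f_{\hat\omega},f_\omega)\le2d(\hat f,f_\omega)$. We obtain
\begin{equation}\label{assouad}
2^{-K/L}\sum_\omega\EE_\omega\,d(\hat f,f_\omega)^2\gtrsim h^2K^{-2s}.
\end{equation}
In each case below, we show that $\chi^2(P_{\omega'},P_\omega)\lesssim h^2/n$, with an extra factor $\log n$ if $s=1$. Then (\ref{close}) holds with $h^2\gtrsim1$, or with $h^2\gtrsim1/\log n$ if $s=1$, and (\ref{assouad}) is the required bound.

\emph{Known law.} Take $g_\omega=g$ and $K\asymp n^{1/(2s+2\nu_0+1)}$, and let $b=\min(a,\beta)$. If $s\le1/2$ or $\beta\le a$, then $\nu_0=b$. With $L=4D$, Lemma \ref{lem:chi}(ii) gives $\chi^2\lesssim h^2K^{-2a-2b}\asymp h^2/n$.

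Otherwise take $L\asymp K^{\min\{1,\,2(\beta-a)/(1+\kappa)\}}$. Then $K^{4a}L^\kappa\asymp n$ and $LK^{-2a-2\beta}\lesssim K^{-4a}L^{-\kappa}$. Lemma \ref{lem:chi}(ii) and (\ref{energy}) give the bound on $\chi^2$.

This argument uses only the upper bound $|\gamma_k|\le Ak^{-\beta}$. It therefore applies to the uniform law with $\beta=a+1$, for which $\nu_0=a+\kappa/2$. This proves the case $\beta=\infty$ of Theorem \ref{th:blind}.

\emph{Unknown law, $\beta<\infty$.} The Rudin--Shapiro signs $r_k=\pm1$ satisfy $|\sum_{k=1}^Nr_ke^{\ii kx}|\le5\sqrt N$ for all $N$ and $x$ \cite{Rud}. Since $\beta>1/2$, summation by parts shows that $\sum_{k\ge1}r_kk^{-\beta}e^{2\pi\ii kx}$ converges uniformly. For a small $c_\beta\in(0,1)$, the numbers $\gamma_k=c_\beta r_kk^{-\beta}$, $k\ge1$, are thus the coefficients of a density $g_0\ge1/2$. It belongs to $\cG_\beta$ when $A\ge1/c_\beta$.

If $s\le1/2$, then $\nu=\nu_0$, and the bound for the known law $g_0$ suffices. If $s>1/2$, take $L=K\asymp n^{1/(2s+2\nu+1)}$, so that there is a single window $I$. Let $g_1$ have coefficients $\gamma_ke^{-\ii\phi^I_k}$. The sequence $k^{-\beta}(e^{-\ii\phi^I_k}-1)$, $k\ge1$, has total variation $O(K^{-\beta})$. Summation by parts gives $\|g_1-g_0\|_\infty=O(K^{1/2-\beta})$. For large $n$, $g_1$ is therefore a density, and it belongs to $\cG_\beta$. Lemma \ref{lem:chi}(i) and (\ref{energy}) give the bound on $\chi^2$, because $K^{2a+2b+\kappa}\asymp n$. \fin

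\noindent\textbf{Proof of Theorem \ref{th:adapt}.}
It suffices to estimate the exponents to within $O(1/\log n)$. All constants in this proof depend only on $(\epsilon,A,D,S)$. Let $s_1=\max S$, $k=\lceil n^{1/(4(s_1+1)^2)}\rceil$ and $I=[k,k+D)$. Reading $x_1^{-r}$ as $x_{-1}^r$, define
$$U_1=\max_{p\in I}\bE[x_px_{-p}]\asymp k^{-2a},\qquad U_2=\max_{p,p'\in I}\big|\bE[x_px_1^{p'-p}]\big|\asymp k^{-a-\beta}.$$
The second estimate holds because $\bE[x_px_1^{p'-p}]=\theta_p\theta_1^{|p'-p|}\gamma_{p'}$. Compute $\hat U_1$ and $\hat U_2$ by replacing $\bE$ with $\hE$ on half of the sample. Let $G$ be the event that both errors are at most $k^{-2s_1-2}$, which is $o(k^{-2a})$. Lemma \ref{lem:mom} and Chebyshev's inequality give
$$\PP(G^c)\le Ck^{4s_1+4}/n\le Cn^{-s_1/(s_1+1)}\le C\psi_n(\nu),$$
since $\nu\ge1/2$.

Choose $\hat a\in S+1/2$ so that $k^{-2\hat a}$ is nearest to $\hat U_1$. Then choose $\hat b\in[1/2,\hat a]$ so that $k^{-\hat a-\hat b}$ is nearest to $\hat U_2$. On $G$ we have $k^{-2\hat a}\asymp k^{-2a}$ and $k^{-\hat a-\hat b}\asymp\max(k^{-2a},k^{-a-\beta})$. Hence
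$$\hat a=a+O(1/\log n),\qquad\hat b=\min(a,\beta)+O(1/\log n).$$
If moreover $\hat b<\hat a$, then $\hat U_2>k^{-2\hat a}$. This forces $\beta\le a+O(1/\log n)$, and so $\hat b=\beta+O(1/\log n)$.

On $G$, the hypotheses of Theorem \ref{th:upper} therefore hold up to frequency $n$, with exponents $(\hat a,\hat b)$ and with $A$ replaced by a fixed larger constant. Apply it to the second half of the sample, with $M\asymp n^{1/(2\hat a+2\hat b+\hat\kappa)}$, where $\hat\kappa$ corresponds to $\hat s=\hat a-1/2$. Changing the exponents by $O(1/\log n)$ changes $M$, $\Lambda$ and the rate by bounded factors. On $G^c$ the loss is bounded. The cost is $O(n^2)$ because $M=O(\sqrt n)$. \fin

\noindent\textbf{Proof of Corollary \ref{cor:typ}.}
Fix $\delta>0$ and a power of two $D'\ge\max(D,1/\delta)$. Let $G$ be the set of templates that are $a$-regular up to $n$ with constants $(n^\delta,D')$. Under $\Pi_s$, condition (\ref{reg}) with these constants fails at a given $k$ with probability at most $(D'^{\,2a}n^{-2\delta})^{D'}=O(n^{-2})$. Hence $\Pi_s(G^c)=O(1/n)$. A single $A_0$ works for all templates in the support of $\Pi_s$.

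Theorem \ref{th:upper}, applied with $(n^\delta,D')$ in place of $(A,D)$, bounds the integrated risk by $O(n^{c\delta}\psi_n(\nu)\log^4n)$, where $c$ does not depend on $\delta$.

For the lower bound, apply (\ref{assouad}) to each $f_0\in G$ in the support of $\Pi_s$. The choices of $K$, $L$, $h$ and $g_\omega\in\cG_\beta$ do not depend on $f_0$, and each map $f_0\mapsto f_\omega$ preserves $\Pi_s$. Integrating over $f_0$ shows that, for some $\omega$, the integrated risk under $g_\omega$ is at least a constant times $n^{-c\delta}\psi_n(\nu)/\log n$. Since $\delta$ is arbitrary, the corollary follows. \fin

\section*{Appendix}
\setcounter{section}{1}\renewcommand{\thesection}{\Alph{section}}
\setcounter{lemma}{0}\setcounter{equation}{0}

The first lemma is deterministic. It shows that a failed merge does not spread beyond a region proportional to the noise that caused it. This is what avoids a logarithmic loss when $s<1/2$.

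\begin{lemma}\label{lem:merge}
Let $Q$ be a block, and let $\theta,V\in\CC^Q$ satisfy $\|\theta_I\|\|V_I\|\ge\mu D>0$ on every cell $I\subset Q$. Run the merging procedure with arbitrary matrices $X^{(j)}$. For each interval $I$ of the procedure, with $|I|=2^jD$, let $\xi_I$ be the maximum of $|u^*(X^{(j)}-\theta V^*)v|$ over unit vectors $u\in\cU_I$, $v\in\cV_I$. Put $Z_k=\sum_{I\ni k}\xi_I/(\mu|I|)$. Then
$$\|\theta\|^2-|u_Q^*\theta|^2\le32\,\max_{k\in Q}|\theta_k|^2\ \sum_{k\in Q}Z_k^2 ,$$
and the same holds with $(V,v_Q)$ in place of $(\theta,u_Q)$.
\end{lemma}

\noindent\textsc{Proof.}
Fix $I$. Let $\theta'$ and $V'$ be the projections of $\theta$ and $V$ onto $\cU_I$ and $\cV_I$. Put
$$\lambda_I=\|\theta'\|\|V'\|,\qquad\Delta_I=\|\theta'\|^2-|u_I^*\theta|^2 .$$
The compression $Y$ of $X^{(j)}$ to these subspaces is within $\xi_I$ of $\theta'V'^*$ in operator norm. Hence
\begin{equation}\label{m1}
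|u_I^*\theta|\,|v_I^*V|\ge|u_I^*Yv_I|-\xi_I\ge\lambda_I-2\xi_I .
\end{equation}
The matrix $(u_I^*Yv_I)u_Iv_I^*$ is a best rank one approximation of $Y$, so it is within $2\xi_I$ of $\theta'V'^*$. Multiplying the difference on the left by the projection onto $u_I^\perp$ gives
\begin{equation}\label{m2}
\Delta_I\,\lambda_I^2\le4\xi_I^2\,\|\theta'\|^2 .
\end{equation}

If $I$ has halves $I'$ and $I''$, the Cauchy--Schwarz inequality and (\ref{m1}) give
$$\lambda_I\ge|u_{I'}^*\theta||v_{I'}^*V|+|u_{I''}^*\theta||v_{I''}^*V|\ge\lambda_{I'}+\lambda_{I''}-2\xi_{I'}-2\xi_{I''}.$$
For a cell, $\lambda_I\ge\mu|I|$. By induction,
$$\lambda_I\ge\mu|I|-2\sum_{I'\subsetneq I}\xi_{I'}\ge\mu\Big(|I|-2\sum_{k\in I}Z_k\Big).$$
Call $I$ \emph{bad} if $\sum_{k\in I}Z_k>|I|/4$, and let $T=\max_k|\theta_k|^2$. If $I$ is not bad, then $\lambda_I\ge\mu|I|/2$, and (\ref{m2}) gives $\Delta_I\le16T|I|\{\xi_I/(\mu|I|)\}^2$. If $I$ is bad, the Cauchy--Schwarz inequality gives $|I|\le16\sum_{k\in I}Z_k^2$.

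The loss $\mathcal L_I=\|\theta_I\|^2-|u_I^*\theta|^2$ equals $\Delta_I$ for a cell, and $\mathcal L_{I'}+\mathcal L_{I''}+\Delta_I$ otherwise. Unfold this recursion downwards from $Q$. Stop at each bad interval and use $\mathcal L_I\le T|I|$ there. The stopping intervals are disjoint, so they contribute at most $16T\sum_kZ_k^2$. The other intervals contribute at most
$$16T\sum_{k\in Q}\sum_{I\ni k}\Big(\frac{\xi_I}{\mu|I|}\Big)^2\le16T\sum_{k\in Q}Z_k^2 .$$
The argument is symmetric in $\theta$ and $V$. \fin

\begin{lemma}\label{lem:sync}
Consider the step of Section \ref{sec:sync}, with $m=i_1-i_0+1$ blocks, $\ell\le n$ and $N\ge16(J+1)^2$. Assume that $\theta_1\ge1/A_0$ and $\|f\|\le A_0$, and that $\theta$ and $V$ are $a$-regular and $b$-regular up to $(i_1+1)\ell$. Assume that $\hat\theta_1\in[A_0^{-1},A_0]$ and $\|\hat\theta_1-\theta_1\|_\PP\lesssim n^{-1/2}$. With $e(L)$ the pilot errors defined in (\ref{eK}), put
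$$\sigma=\frac{\Lambda^2(i_1\ell)^{a+b}\ell^{(a-1)_+}}{\sqrt N},\qquad\varrho=\frac{J+2}{\sqrt n}+\sum_{j=0}^Je(2^jD),\qquad\Theta=u_{i_0}^*\theta .$$
Then, for $i_0\le i\le i_1$,
$$\EE\|\Theta\hat r_iu_i-\theta_{Q_i}\|^2\lesssim\|\theta_{Q_i}\|^2\,(m\sigma^2+m^2\varrho^2).$$
\end{lemma}

\noindent\textsc{Proof.}
We separate the error due to the pilot from the sampling noise:
\begin{equation}\label{split}
X^{(j)}_{p,k}=\theta_p\bar V_k+(\eta_{k-p}-1)\theta_p\bar V_k+\zeta^{(j)}_{p,k}.
\end{equation}

\emph{Sampling noise.} Each $P_{p,k}$ is a monomial of degree at most $2D+2$, with a coefficient of modulus $\lesssim(1+|k-p|)^a$. A given monomial comes from at most $(2D+2)^2$ pairs $(p,k)$. Indeed, $p$ is one of its indices, and $k$ is either the sum of its indices (if $b<a$) or the negative of one of them (if $b=a$). Let $(y_{p,k})$ be an array supported on $|p-k|<L\le2\ell$, which depends only on the pilot and on the groups before $j$. Lemma \ref{lem:mom}, applied conditionally on these, gives
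\begin{equation}\label{noise}
\EE\Big[\Big|\sum_{p,k}y_{p,k}\zeta^{(j)}_{p,k}\Big|^2\ \Big|\ \text{past}\Big]\lesssim\frac{L^{2a}}{N_j}\sum_{p,k}|y_{p,k}|^2 .
\end{equation}

\emph{Pilot error.} For $l\le2D$ we have $|\eta_l-1|\lesssim|\hat\theta_1-\theta_1|$. For $l>2D$ in a cell $I$, we claim that
$$|\eta_l-1|\lesssim|\hat\theta_1-\theta_1|+l^a\|(\hat\theta-\theta)_I\| .$$
If $H_l\ne0$, this follows from $\eta_l=\eta_{l-l^*}\theta_{l^*}/\hat\theta_{l^*}$. If $H_l=0$, then $|\eta_l-1|=1$, and (\ref{reg}) forces $\|(\hat\theta-\theta)_I\|\ge l^{-a}/(2A)$.

Let $\rho(L)^2=L^{-1}\sum_{l=1}^L|\eta_l-1|^2$. Summing the last bound over dyadic ranges, we get
\begin{equation}\label{rho}
\|\rho(2^jD)\|_\PP\lesssim n^{-1/2}+\sum_{j'<j}2^{(j'-j)/2}e(2^{j'}D),\qquad\text{so}\qquad\sum_{j=0}^{J+1}\|\rho(2^jD)\|_\PP\lesssim\varrho .
\end{equation}

\emph{Merging.} Let $Q=Q_i$ and $R=i\ell$, so that $Q\subset(R,2R]$. By regularity, Lemma \ref{lem:merge} applies with $\mu=A^{-2}(2R)^{-a-b}/D$. Let $I\subset Q$ have length $2^jD$. On $I\times I$, the middle term of (\ref{split}) has Frobenius norm $\lesssim R^{-a-b}|I|\rho(|I|)$. In orthonormal bases of $\cU_I$ and $\cV_I$, the last term has at most $\max(D,2)^2$ entries, each of which is controlled by (\ref{noise}). Therefore
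$$\Big\|\frac{\xi_I}{\mu|I|}\Big\|_\PP\lesssim\|\rho(2^jD)\|_\PP+\frac{R^{a+b}\,2^{j(a-1)}\min(j+1,J+1-j)}{\sqrt N}.$$
Moreover,
$$\sum_{j=0}^J2^{j(a-1)}\min(j+1,J+1-j)\le2^{J(a-1)_+}\sum_{j=0}^J(j+1)2^{-j|a-1|}\lesssim\ell^{(a-1)_+}\Lambda^2 .$$
Hence $\|Z_k\|_\PP\lesssim\sigma+\varrho$. Put $\Theta_i=u_i^*\theta$ and $\Omega_i=V^*v_i$. Regularity gives $\ell\max_Q|\theta_k|^2\lesssim\|\theta_Q\|^2$, and likewise for $V$. So Lemma \ref{lem:merge} yields
\begin{equation}\label{angle}
\EE\Big[1-\frac{|\Theta_i|^2}{\|\theta_{Q_i}\|^2}\Big]+\EE\Big[1-\frac{|\Omega_i|^2}{\|V_{Q_i}\|^2}\Big]\lesssim\sigma^2+\varrho^2 .
\end{equation}

\emph{Chaining.} Let $G$ be the event that both brackets in (\ref{angle}) are at most $1/2$ for all $m$ blocks. It does not depend on group $J+1$, and $\PP(G^c)\lesssim m(\sigma^2+\varrho^2)$ by Markov's inequality. On $G$, both $|\Theta_t\Omega_t|$ and $|\Theta_{t+1}\Omega_t|$ are $\gtrsim\ell(t\ell)^{-a-b}$. Define $\alpha_t$ and $\alpha'_t$ on $G$ by
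$$u_t^*X^{(J+1)}v_t=\Theta_t\Omega_t(1+\alpha_t),\qquad u_{t+1}^*X^{(J+1)}v_t=\Theta_{t+1}\Omega_t(1+\alpha_t').$$
The product (\ref{chain}) then equals $(\Theta_i/\Theta)\prod_{t=i_0}^{i-1}(1+\alpha_t')/(1+\alpha_t)$. Put
$$\Xi=\Big|\sum_{t=i_0}^{i-1}(\alpha_t'-\alpha_t)\Big|+\Big(\sum_{t=i_0}^{i-1}\big(|\alpha_t|^2+|\alpha_t'|^2\big)\Big)^{1/2}.$$
By (\ref{split}), each $\alpha_t$ and $\alpha_t'$ is a sum of two terms. The first is $\lesssim\rho(2\ell)$, by the same Frobenius bound as above. The second is a linear form in $\zeta^{(J+1)}$ whose array has norm $\lesssim(i_1\ell)^{a+b}/\ell$. These arrays are supported on the sets $Q_t\times Q_t$ and $Q_{t+1}\times Q_t$, which are pairwise disjoint, so their squared norms add. From (\ref{noise}) and (\ref{rho}),
$$\|\Xi\one_G\|_\PP\lesssim\sqrt m\,\sigma+m\varrho .$$

On $G\cap\{\Xi\le1/2\}$, the inequality $|\log(1+z)-z|\le|z|^2$ for $|z|\le1/2$ shows that (\ref{chain}) is within $2\Xi|\Theta_i/\Theta|$ of $\Theta_i/\Theta$. On $G$, regularity also gives $|\Theta_i/\Theta|\le\bar r_i$, so the projection onto the disc does not increase this distance. Thus $|\Theta\hat r_i-\Theta_i|\le2\Xi\|\theta_{Q_i}\|$ on this event. Everywhere else we use $|\Theta\hat r_i|\le\|\theta_{Q_{i_0}}\|\bar r_i\lesssim\|\theta_{Q_i}\|$. Altogether,
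$$|\Theta\hat r_i-\Theta_i|\lesssim\|\theta_{Q_i}\|\,(\Xi\one_G+\one_{G^c}).$$
The lemma follows from (\ref{angle}) and the identity
$$\|\Theta\hat r_iu_i-\theta_{Q_i}\|^2=|\Theta\hat r_i-\Theta_i|^2+\|\theta_{Q_i}\|^2-|\Theta_i|^2 .$$
\fin

For $\alpha>1/2$, let
$$\cE_\alpha(L)=L\sum_{l\ge1}l^{-2\alpha}\min(1,l/L)^2\asymp L^{-1}\sum_{l=1}^Ll^{2-2\alpha}.$$
In particular, for $L\ge2$,
\begin{equation}\label{energy}
\cE_a(L)\asymp L^{-\kappa}\quad\text{if }s\ge1/2,\ s\ne1,\qquad\cE_a(L)\asymp L^{-1}\log L\quad\text{if }s=1,
\end{equation}
with constants depending on $s$. Let $P_{f,g}$ be the law of one curve in (\ref{model}).

\begin{lemma}\label{lem:chi}
Assume that $\|f\|\le A_0$, and that $|\theta_k|\le Ak^{-a}$ and $|\gamma_k|\le Ak^{-\beta}$ for $k\ge1$, with $1/2<\beta<\infty$. Let $b=\min(a,\beta)$, and let $\phi=\phi^I$ be as in (\ref{bump}), with $I\subset(K,2K]$ of length $L$. Let $f'$ and $g'$ have coefficients $\theta_ke^{\ii\phi_k}$ and $\gamma_ke^{-\ii\phi_k}$.
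\begin{itemize}
\item[(i)] If $g'$ is a probability law, then $\chi^2(P_{f',g'},P_{f,g})\lesssim h^2K^{-2a-2b}\cE_a(L)$.
\item[(ii)] In all cases, $\chi^2(P_{f',g},P_{f,g})\lesssim h^2\{K^{-2a-2b}\cE_a(L)+LK^{-2a-2\beta}\}$.
\end{itemize}
\end{lemma}

\noindent\textsc{Proof.}
\emph{Reduction to moments.} This step follows \cite{BNR}. Let $X$ and $X'$ be the random shifted templates under the two laws, divided by $\epsilon$. Their norms are at most $R=A_0/\epsilon$. Put $\bar x=\EE X$ and $\Delta_m=\EE X'^{\otimes m}-\EE X^{\otimes m}$. Define $\tilde\Delta_m$ in the same way from $X'-\bar x$ and $X-\bar x$.

Let $p$ and $p'$ be the densities of the two laws with respect to the white noise model with drift $\bar x$. Jensen's inequality gives $p\ge e^{-R^2/2}$. The likelihood ratios of two drifts $x$ and $x'$ have inner product $e^{\langle x-\bar x,x'-\bar x\rangle}$. Expanding the exponential,
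$$\chi^2\le e^{R^2/2}\int(p'-p)^2=e^{R^2/2}\sum_{m\ge1}\frac{\|\tilde\Delta_m\|^2}{m!}.$$
We have $\|\tilde\Delta_m\|\le\sum_j\binom mjR^{m-j}\|\Delta_j\|$, and hence $\|\tilde\Delta_m\|^2\le2^m\sum_j\binom mjR^{2(m-j)}\|\Delta_j\|^2$. It follows that
\begin{equation}\label{chimom}
\chi^2\le e^{5R^2/2}\sum_{m\ge1}\frac{2^m}{m!}\|\Delta_m\|^2 .
\end{equation}
It is thus enough to bound each $\|\Delta_m\|^2$ by $C^m$ times the claimed quantity, where $C$ does not depend on $A$.

\emph{Part (i).} By Parseval's identity, and since $\phi$ is odd,
\begin{equation}\label{Dm}
\epsilon^{2m}\|\Delta_m\|^2\le\sum_{k_0+\dots+k_m=0}|\gamma_{k_0}|^2\prod_{j=1}^m|\theta_{k_j}|^2\ \Big|\sum_{j=0}^m\phi_{k_j}\Big|^2 .
\end{equation}
A term vanishes unless $|k_r|\in I$ for some $r\in\{0,\dots,m\}$. In that case $|k_{r'}|\ge K/m$ for some $r'\ne r$. The sequence $\phi$ satisfies $|\phi_k-\phi_{k'}|\le h\min(1,|k-k'|/L)$. Apply this to the pair $(k_r,-k_{r'})$, and to the pairs $(k_j,0)$ for $j\ne r,r'$. Since the indices sum to zero,
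$$\Big|\sum_{j=0}^m\phi_{k_j}\Big|^2\le4h^2m\sum_{j\ne r,r'}\min(1,|k_j|/L)^2 .$$
There are at most $(m+1)^3$ triples $(r,r',j)$. For each triple, the index $k_r$ takes $2L$ values, and $k_{r'}$ is determined by the other indices. Bound the two factors at $k_r$ and $k_{r'}$ by their suprema over $|k|\ge K/m$. Then sum freely over the remaining indices, using $\sum_k|\theta_k|^2\le A_0^2$ and $\sum_k|\gamma_k|^2\lesssim1$. The triple contributes $\lesssim C^mh^2$ times
$$K^{-2a-2\beta}\cE_a(L)\ \text{ if }0\in\{r,r'\},\qquad K^{-4a}\cE_\beta(L)\ \text{ if }j=0,\qquad K^{-4a}\cE_a(L)\ \text{ otherwise}.$$
Since $\cE_\beta(L)\le\cE_b(L)\lesssim L^{2a-2b}\cE_a(L)$ and $L\le K$, all three quantities are $\lesssim K^{-2a-2b}\cE_a(L)$. This proves (i).

\emph{Part (ii).} The bound (\ref{Dm}) now holds with the term $\phi_{k_0}$ removed from the last sum. So $\epsilon^{2m}\|\Delta_m\|^2$ is at most twice the right side of (\ref{Dm}), plus
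$$2\sum_{k_0+\dots+k_m=0}|\gamma_{k_0}|^2\phi_{k_0}^2\prod_{j=1}^m|\theta_{k_j}|^2 .$$
In this sum $|k_0|\in I$, and some other index has modulus at least $K/m$. The same summation bounds it by $\lesssim C^mh^2LK^{-2a-2\beta}$. Together with (\ref{chimom}), this proves (ii). \fin

\end{document}
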